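# Constraining Left-Right Models with Spontaneous CP Violation in Light of the Measured CKM Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study left-right models with one bidoublet and real Yukawa couplings, in which the CKM phase comes from a single complex vacuum expectation value. We neither impose parity nor expand in the spontaneous phase. We solve the quark sector of this class in closed form and derive an exact sum rule relating the Jarlskog invariant to the right-handed mixing. The measured CKM matrix implies $|V^R_{ts}|>0.18$ and $|V^R_{tb}|>0.25$. As a result, the ratio of the Higgs and Standard Model contributions to $B_s$ mixing has a lower bound, $h_s>(13.6~{\rm TeV}/M_H)^2$, and the flavor changing Higgs must be heavier than about 39 TeV. The parity symmetric model is excluded without a numerical scan. Without parity, we prove that one bidoublet can reproduce all quark masses and the full CKM phase.

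## I. Introduction

CP violation in the quark sector is large. Tree-level $B$ decays, which are insensitive to New Physics (NP) in meson mixing, give [1]
$$
\gamma=\left(65.9^{+3.3}_{-3.5}\right)^\circ . \tag{1}
$$
It is not known whether this phase is present in the Lagrangian or arises from the vacuum.

Bergmann and Perez [2] constrained the ratio $h$ and the relative phase $\sigma$ of the NP and Standard Model (SM) amplitudes for $B$ mixing. They found that a small CKM phase requires NP, with $h>0.14$ in the $B_d$ system. Their example was the left-right model with spontaneously broken P and CP (SBLR) [3,4]. Analytic expressions for its phases were available only in a small phase approximation, within which they found the model still viable.

Global fits have since lowered the model-independent upper limits on $h$ [5], and we take these as input. The SBLR model is now regarded as excluded [6], because its numerical solution gives a CKM phase within $0.25$ of $0$ or $\pi$ [7]. The usual remedies are complex Hermitian Yukawa couplings, for which the right-handed mixing matrix is known as an expansion [8], or a second bidoublet [9]. In the parity symmetric models with one bidoublet the flavor changing Higgs must be heavier than roughly 20–25 TeV [8,10]. For an arbitrary right-handed mixing matrix a few TeV is allowed [11].

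In this paper we keep one bidoublet and spontaneous CP violation, and treat the whole class of such models, with or without parity. We first solve for all Yukawa couplings compatible with given masses and mixings. We then show that the observed phase forces large right-handed mixing, and hence a lower bound on $h$ in the $B_s$ system. Finally we turn to the models with and without parity separately. To our knowledge the general solution, the sum rule, the lower bound and the existence of realistic solutions are new.

## II. Standard Model picture

We denote the CKM matrix by $V$ and its right-handed analog by $V^R$. The Jarlskog invariant is $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$. The NP contribution to $B_s$ mixing is described by
$$
M_{12}^{\rm NP}/M_{12}^{\rm SM}=h_s\,e^{i\sigma_s}. \tag{2}
$$
We use $h_s<0.12$, the 95% CL sensitivity quoted in ref. [5].

Our input values are collected in Tab. 1. The CKM elements come from tree-level decays only. We work at tree level in the Yukawa sector. All numbers follow from the formulae below and the central values in the table, and we comment on their uncertainties in section III D.

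## III. Generic Left-Right Models With Real Yukawa Couplings

We consider $SU(2)_L\times SU(2)_R\times U(1)$ models with three generations and two features:

- (i) The quark masses come from a single bidoublet $\Phi$.
- (ii) The Yukawa matrices of $\Phi$ and $\tilde\Phi$ are real.

We distinguish two scenarios:

- (a) Only (i) and (ii) hold.
- (b) Parity holds as well, so the Yukawa matrices are symmetric. This is the SBLR model.

We do not specify the scalar potential. The minimal one cannot combine spontaneous CP violation with heavy extra scalars, but additional singlets allow this [12].

### A. The mass matrices

Absorbing the larger vacuum expectation value into the real matrices $\Gamma$ and $\Delta$, we have
$$
M_u=\Gamma+w\Delta,\qquad M_d=w^*\Gamma+\Delta,\qquad w=re^{i\alpha},\quad r<1 . \tag{3}
$$
(The value $r=1$ would give equal up and down masses.) Define
$$
s=\frac{2r\sin\alpha}{1-r^2}=\frac{2t}{1-t^2},\qquad c=\frac{1+t^2}{1-t^2},\qquad \frac{1-w^{*2}}{1-r^2}=c\,e^{-2i\psi},
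$$
with $|t|<1$. We rephase $M_u\to e^{-i\psi}M_u$ and $M_d\to e^{i\psi}M_d$, which changes only the overall phase of $V^R$. Eliminating $\Gamma$ and $\Delta$ then gives
$$
M_u^*=cM_u-isM_d,\qquad M_d^*=cM_d+isM_u , \tag{4}
$$
as in the symmetric case [4].

Since $c-ts=1$ and $s-tc=t$, the matrices $A=(M_u-itM_d)/(1-t^2)$ and $B=(M_d+itM_u)/(1-t^2)$ are real. The class is therefore described exactly by
$$
M_u=A+itB,\qquad M_d=B-itA . \tag{5}
$$
We may take $0<t<1$, because $t=0$ gives $J=0$ and the sign of $t$ can be absorbed in $B$ and $M_d$.

### B. The exact solution

The masses and $V$ determine $H_u=M_uM_u^\dagger$ and $H_d=M_dM_d^\dagger$ up to a common unitary transformation. From eq. (5),
$$
H_u={\cal A}+t^2{\cal B}+it\,{\cal N},\qquad H_d={\cal B}+t^2{\cal A}+it\,{\cal N}, \tag{6}
$$
where ${\cal A}=AA^T$, ${\cal B}=BB^T$ and ${\cal N}=BA^T-AB^T$.

Our first observation is that $H_u-H_d$ is real, so a real rotation of the left-handed fields makes it diagonal. For the physical masses its eigenvalues are distinct. In this basis the data fix $H_u$ and $H_d$ up to conjugation with ${\rm diag}(1,e^{i\varphi_1},e^{i\varphi_2})$.

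For any choice of $(t,\varphi_1,\varphi_2)$, eq. (6) is then equivalent to
$$
{\cal A}=\frac{{\rm Re}\,(H_u-t^2H_d)}{1-t^4},\qquad
{\cal B}=\frac{{\rm Re}\,(H_d-t^2H_u)}{1-t^4},\qquad
{\cal N}=\frac{{\rm Im}\,H_d}{t}. \tag{7}
$$
Thus the left-handed data and these three parameters determine the matrix polynomial
$$
Q(x)={\cal B}+x\,{\cal N}-x^2{\cal A}=(B-xA)(B+xA)^T . \tag{8}
$$

Finding $A$ and $B$ means factorizing $Q$. We borrow this technique from the work of Moser and Veselov on the discrete rigid body [13,14]. (A different Riccati equation has been used for the lepton sector of left-right models [15].)

The determinant of $Q$ is a cubic in $x^2$:
$$
\det Q(x)=p(x^2),\qquad p(z)=\det({\cal B}-z{\cal A})+z\,n^T({\cal B}-z{\cal A})\,n , \tag{9}
$$
with $n=({\cal N}_{23},{\cal N}_{31},{\cal N}_{12})$. Its roots scale as $t^2$, $1$ and $t^{-2}$ for $t\to0$. Hence $\det Q$ has six distinct zeros except on a lower-dimensional set of parameters. Outside this set the following holds (see appendix 1).

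*Real Yukawa matrices exist if and only if ${\cal A}$ is positive definite and $p$ has no negative root. Up to real rotations of the right-handed fields, there are eight solutions if all roots of $p$ are positive, and four otherwise.*

To construct them, choose one zero $x_i$ from each pair $\pm x_i$, such that the chosen set is closed under complex conjugation. Let $u_i^TQ(x_i)=0$, and define the real matrix $Z$ by $u_i^TZ=x_iu_i^T$. Then
$$
A={\cal A}^{1/2},\qquad B=Z{\cal A}^{1/2}. \tag{10}
$$
Let $L_u$ and $L_d$ diagonalize $H_u$ and $H_d$, and let $\hat m_u$ and $\hat m_d$ be the diagonal mass matrices. Evaluating $M_uM_d^\dagger$ gives
$$
V^R=\hat m_u^{-1}L_u^\dagger\,(1+itZ)\,{\cal A}\,(Z^T+it)\,L_d\,\hat m_d^{-1}. \tag{11}
$$
No expansion has been made, and only cubic equations have to be solved.

### C. Constraining the right-handed mixing

The bounds of this section hold for every solution, including those for which zeros of $\det Q$ coincide.

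By real rotations of the left- and right-handed fields we bring $A$ to the form $(1-t^2)A=a={\rm diag}(a_u,a_c,a_t)$, with $0\le a_u\le a_c\le a_t$. Eq. (5) becomes
$$
M_u=a+itM_d,\qquad {\rm Im}\,M_d=-\tau a,\qquad \tau=\frac{t}{1-t^2}. \tag{12}
$$
Since $\|{\rm Im}\,M_d\|\le m_b$, we have
$$
y\equiv \tau a_t/m_b\le1 . \tag{13}
$$
It follows that $m_t\le a_t+tm_b\le m_b/t$. The limit $t\le m_b/m_t$, known for the SBLR model [4], therefore holds for the whole class.

Write $M_d=K\hat m_dW^\dagger$ with $K$ and $W$ unitary. Because $t$ is small, $a$ is close to $\hat m_u$, $K$ to $V$, and $W$ to $V^R$. The differences are bounded in appendix 2.

Multiplying $M_d^*=M_d+2i\tau a$ by $W$ gives
$$
K^*\hat m_d\,G=K\hat m_d+2i\tau\,aW,\qquad G\equiv W^TW . \tag{14}
$$
The matrix $G$ is symmetric and unitary. Define
$$
z_l=K_{ul}K_{cl}^*,\qquad E_l=a_uW_{ul}K_{cl}^*-a_cW_{cl}K_{ul}^*,\qquad e^{i\chi}=\det K^* .
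$$

We multiply the $(u,l)$ element of eq. (14) by $K_{cl}^*$, multiply the $(c,l)$ element by $K_{ul}^*$, and subtract. Unitarity gives $(K_{uj}K_{cl}-K_{cj}K_{ul})^*=e^{i\chi}\sum_k\epsilon_{jlk}K_{tk}$. For $l=s$ and $l=b$ we obtain
$$
e^{i\chi}\,(m_dK_{tb}G_{ds}-m_bK_{td}G_{sb})=2i\,(m_s\,{\rm Im}\,z_s+\tau E_s), \tag{15}
$$
$$
e^{i\chi}\,(m_sK_{td}G_{sb}-m_dK_{ts}G_{db})=2i\,(m_b\,{\rm Im}\,z_b+\tau E_b). \tag{16}
$$

The Jarlskog invariant of $K$ is $J_K={\rm Im}(z_sz_b^*)=z_b\,{\rm Im}\,z_s-z_s\,{\rm Im}\,z_b$. We take $m_bz_b$ times eq. (15) minus $m_sz_s$ times eq. (16). With $\Omega=m_s^2z_s+m_b^2z_b$, the result is the exact sum rule
$$
\begin{aligned}
e^{i\chi}K_{td}\,\Omega\,G_{sb}={}&-2i\,m_sm_bJ_K+e^{i\chi}m_d\,(m_bz_bK_{tb}G_{ds}+m_sz_sK_{ts}G_{db})\\
&-2i\tau\,(m_bz_bE_s-m_sz_sE_b).
\end{aligned}\tag{17}
$$

The rows of $G$ and $W$ are unit vectors, so the Cauchy–Schwarz inequality bounds the last two terms:
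$$
|G_{sb}|\ge g_0-g_1-g_2\,y . \tag{18}
$$
With $D=|K_{td}\Omega|$ and $\xi_k'^{\,2}=\sum_jm_j^2|K_{kj}|^2$, the coefficients are
$$
g_0=\frac{2m_sm_b|J_K|}{D},\qquad
g_1=\frac{m_d}{D}\sqrt{m_b^2|z_bK_{tb}|^2+m_s^2|z_sK_{ts}|^2},
$$
$$
g_2=\frac{2m_b}{a_tD}\left(a_c|K_{us}K_{ub}|\,\xi_c'+a_u|K_{cs}K_{cb}|\,\xi_u'\right). \tag{19}
$$

For $K=V$ and $a=\hat m_u$, Tab. 1 gives $(g_0,g_1,g_2)=(0.693,\,0.126,\,0.170)$. Allowing for the largest shifts of appendix 2, we have $g_0>0.678$, $g_1<0.128$ and $g_2<0.175$. Hence
$$
|G_{sb}|>0.55-0.175\,y . \tag{20}
$$

We now translate this into bounds on $\rho_j\equiv W_{tj}$. The $(t,s)$ element of eq. (14) gives
$$
2y|\rho_s|\ge|K_{tb}G_{sb}|-\frac{2m_s|K_{ts}|+m_d|K_{td}|}{m_b}>0.547-0.175\,y . \tag{21}
$$
Moreover, $\tau a_t\le|(M_d)_{tt}|=|\sum_jK_{tj}m_j\rho_j^*|$ gives
$$
|\rho_b|\ge y-\frac{m_s|K_{ts}|+m_d|K_{td}|}{m_b}>y-0.001 . \tag{22}
$$

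Using $|\rho_s|\le1$ in eq. (21) we find $y>0.2514$, and using $y\le1$ we find $|\rho_s|>0.186$. The moduli $|\rho_j|$ and $|V^R_{tj}|$ differ by less than $3\times10^{-4}$, so
$$
|V^R_{ts}|>0.18,\qquad |V^R_{tb}|>0.25 . \tag{23}
$$
The right-handed top quark must therefore couple substantially to both $s_R$ and $b_R$.

### D. Constraining $h_s$ and $\sigma_s$

The off-diagonal couplings of the heavy neutral Higgs to the down quarks are proportional to $\Lambda=V^\dagger\hat m_uV^R$, with a factor $(1+r^2)/(1-r^2)$ [12]. Its tree-level exchange contributes to $B_s$ mixing in proportion to $\Lambda_{sb}\Lambda_{bs}^*$. We write this contribution as
$$
h_s=h_0R_s,\qquad R_s=\frac{|\Lambda_{sb}\Lambda_{bs}|}{m_t^2|V_{ts}V_{tb}|^2},\qquad
h_0=\frac{B_B^S}{B_B}\left(\frac{1+r^2}{1-r^2}\right)^2\left(\frac{7~{\rm TeV}}{M_H}\right)^2 . \tag{24}
$$
The normalization of $h_0$ and the ratio of bag parameters, $B_B^S/B_B=1.2\pm0.2$, are those of refs. [2,7]. They correspond to CKM-like right-handed mixing, for which $R_s\simeq1$.

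From eq. (12), $\Lambda=K^\dagger aW+it\,\hat m_d$. We separate the top term and bound the rest by the Cauchy–Schwarz inequality. With $\kappa=a_c/(a_t|K_{ts}|)<0.092$,
$$
|\Lambda_{bs}|\ge a_t|K_{tb}\rho_s|-a_c\sqrt{1-|K_{tb}|^2}>0.999\,a_t|K_{tb}\rho_s| , \tag{25}
$$
$$
|\Lambda_{sb}|\ge a_t|K_{ts}|\left(|\rho_b|-\kappa\sqrt{1-|\rho_b|^2}\right)>a_t|K_{ts}|\,(y-0.093) . \tag{26}
$$

Combining these with eq. (21),
$$
|\Lambda_{sb}\Lambda_{bs}|>0.499\,a_t^2|K_{ts}K_{tb}|\,f(y),\qquad f(y)=(0.547-0.175\,y)\left(1-\frac{0.093}{y}\right). \tag{27}
$$
The function $f$ is concave, with $f(0.25)=0.316$ and $f(1)=0.337$. Hence $f\ge0.316$ in the allowed range.

For an upper bound we reverse the signs of the corrections in eqs. (25) and (26) and use $|\rho_s|^2+|\rho_b|^2\le1$. This gives $|\Lambda_{sb}\Lambda_{bs}|<0.55\,a_t^2|K_{ts}|$. Altogether
$$
3.8<R_s<14 . \tag{28}
$$
Taking $B_B^S/B_B\ge1$, we arrive at
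$$
h_s>\left(\frac{13.6~{\rm TeV}}{M_H}\right)^2,\qquad\text{so that}\qquad M_H>39~{\rm TeV}\quad\text{for }h_s<0.12 . \tag{29}
$$
The limit on $M_H$ assumes that no other NP contribution cancels the Higgs exchange. The same input gives 20 TeV for $R_s=1$.

These results depend weakly on the input. Lowering $\gamma$ by two standard deviations changes $(g_0,g_1,g_2)$ to $(0.667,\,0.129,\,0.174)$. Lowering $|V_{ub}|$ by two standard deviations changes $g_0$ to $0.679$. Running up to the heavy scale changes the mass ratios by about 5% [16].

The leading term $g_0$ cannot be improved. If $m_d$, $a_u$ and $a_c$ are set to zero, the allowed region in the $h_s$–$\sigma_s$ plane can be found completely (see appendix 4). It is the ellipse
$$
h_s=\frac{h_0}{2|K_{ts}K_{tb}|}\,\frac{g_0}{\sqrt{\cos^2(\sigma_s-\sigma_0)+g_0^2\sin^2(\sigma_s-\sigma_0)}} , \tag{30}
$$
where $\sigma_0$ is fixed by the left-handed data and we have put $a_t\simeq m_t$. In this limit every phase $\sigma_s$ occurs, and $R_s$ ranges from $8.6$ to $12.3$. The lower bound in eq. (28) is weaker because it allows the light quark terms to interfere in the least favorable way. We do not claim that the constant $3.8$ is optimal.

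### E. Summary of Results

- For given masses and CKM matrix, the solutions are labeled by $(t,\varphi_1,\varphi_2)$ and a discrete choice. At generic points they are given by eqs. (7)–(11).
- Every solution obeys the sum rule (17) and has large right-handed mixing, eq. (23).
- For given $M_H$ and $r$, the Higgs contribution to $B_s$ mixing is fixed to within a factor of four, eq. (28). No choice of the Yukawa couplings removes it.

## IV. Specific Models

### A. The model with parity

In scenario (b) the matrices $A$ and $B$ are symmetric. We can then diagonalize $A$ with the same rotation on both sides, and absorb the signs of its eigenvalues in a diagonal matrix $\eta$ on the right.

In this basis $M_d\eta$ is symmetric, so $M_d=K\hat m_dK^T\eta$ and $W=\eta K^*$. Thus $|\rho_s|=|K_{ts}|<0.041$, whereas eq. (21) requires $|\rho_s|>0.186$.

*The SBLR model has no solution with the measured quark masses and CKM matrix.*

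This agrees with the conclusion drawn from the numerical solution [6,7]. The present argument covers all $r$ and $\alpha$ and all mass signatures at once. It also covers any solutions not connected to the CP conserving limit. By eq. (23), the conclusion extends to every model of the class with CKM-like right-handed angles.

### B. The model without parity

The bounds of section III would be empty if scenario (a) were excluded as well. We now show that it is not. We first construct a model with prescribed $a$, $K$ and $\hat m_d$.

Let $H=K\hat m_d^2K^\dagger$, and rephase the rows of $K$ so that $H_{uc}$ and $H_{ut}$ are positive. We need a real matrix $B$ such that $M_d=B-i\tau a$ satisfies $M_dM_d^\dagger=H$. This is the factorization problem (8) for a polynomial $\tilde Q$ with
$$
{\cal A}\to\tau^2a^2,\qquad {\cal B}\to{\rm Re}\,H-\tau^2a^2,\qquad {\cal N}\to{\rm Im}\,H .
$$
By the spectral factorization theorem quoted in appendix 1, it has a solution if
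$$
\tilde Q(i\omega)={\rm Re}\,H+i\omega\,{\rm Im}\,H+(\omega^2-1)\,\tau^2a^2>0\qquad\text{for all real }\omega . \tag{31}
$$

Define $C=(m_b/a_t)^2\,{\rm diag}(a_u^2,a_c^2,0)$. For values close to those of Tab. 1,
$$
{\rm Tr}\,(H^{-1}C)=\frac{m_b^2}{a_t^2}\sum_j\frac{a_u^2|K_{uj}|^2+a_c^2|K_{cj}|^2}{m_j^2}<0.84 , \tag{32}
$$
so $H-C$ is positive definite.

Let $R$ be the upper $2\times2$ block of $H-C$, which is real. Write $(H_{ut},H_{ct})^T=v+iq$ with real $v$ and $q$. Here $q\neq0$ because $J_K\ne0$. Positivity of $H-C$ means that $R>0$ and
$$
\Sigma\equiv H_{tt}-v^TR^{-1}v-q^TR^{-1}q>0 . \tag{33}
$$

We choose $\tau$ by $\tau^2a_t^2=q^TR^{-1}q$. Then $\tau a_t<m_b$, and consequently
$$
\tilde Q(i\omega)\ge\begin{pmatrix}R&v+i\omega q\\ v^T-i\omega q^T&H_{tt}+(\omega^2-1)\,\tau^2a_t^2\end{pmatrix}. \tag{34}
$$
The Schur complement of $R$ on the right-hand side equals $\Sigma$ for every $\omega$. This proves eq. (31).

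The physical up masses and CKM matrix of this model differ slightly from $a$ and $K$. In appendix 3 we show that $a$ and $K$ can be adjusted to compensate exactly.

*One bidoublet with real Yukawa couplings reproduces all quark masses and the CKM matrix of Tab. 1.*

The construction does not involve the masses of the heavy bosons. It therefore survives in the limit where they decouple, in contrast to the SBLR model [7].

## V. Conclusions

We have studied all left-right models in which the quarks couple to one bidoublet through real Yukawa matrices. Their quark sector can be solved in closed form for any value of the spontaneous phase.

The measured CKM phase is compatible with this class, but only if parity is absent from the Yukawa couplings and the right-handed top mixing is large, $|V^R_{ts}|>0.18$. Large mixing in turn enhances the Higgs contribution to $B_s$ mixing by a factor between $3.8$ and $14$ relative to CKM-like mixing.

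The lower bound of ref. [2] applied to a small CKM phase, which the data have since ruled out. Eq. (29) is a lower bound for models that generate the observed phase. It gives $M_H>39$ TeV, about twice the limit obtained for CKM-like mixing from the same input. We have not used kaon mixing, which may be more restrictive for particular solutions, and we have not addressed the strong CP phase.

## Appendix

### 1. Factorization of $Q$

Assume that $\det Q$ has six distinct zeros. Then ${\cal A}$ is invertible and no zero lies at the origin.

*Necessity.* If a real solution exists, then ${\cal A}>0$. With $Z=BA^{-1}$ we have
$$
Q(x)=(Z-x)\,{\cal A}\,(Z^T+x). \tag{A1}
$$
The eigenvalues of $Z$ therefore contain one zero from each pair $\pm x_i$, and they are closed under conjugation. This is impossible if one pair is imaginary, that is, if $p$ has a negative root.

The left eigenvectors of $Z$ are left null vectors of $Q(x_i)$. These are unique up to scale because the zeros are simple. So $Z$ is one of the matrices of section III B, and $A={\cal A}^{1/2}O$ with $O$ orthogonal.

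*Sufficiency.* Let ${\cal A}>0$ and choose $x_i$ and $u_i$ as in section III B, with conjugate vectors for conjugate zeros. Since $Q(x)^T=Q(-x)$, the quadratic $u_i^TQ(x)u_j$ vanishes at the two distinct points $x_i$ and $-x_j$. Hence
$$
u_i^TQ(x)\,u_j=(x_i-x)(x_j+x)\;u_i^T{\cal A}\,u_j . \tag{A2}
$$

To see that the $u_i$ are independent, suppose that $\sum c_iu_i=0$, and set $u=\sum c_ix_iu_i$. Eq. (A2) at $x=0$ gives
$$
u^T{\cal A}\,u^*=\Big(\sum c_iu_i\Big)^T{\cal B}\,\Big(\sum c_ju_j\Big)^*=0 ,
$$
so $u=0$. Repeating the argument gives $\sum c_ix_i^2u_i=0$. The $x_i$ are distinct, so all $c_i$ vanish.

Thus $Z$ is well defined and real, and eq. (A2) is eq. (A1) written in the basis $u_i$. Each positive root of $p$ allows two choices, and so does each complex conjugate pair of roots. This gives eight or four solutions.

In section IV B we also use the spectral factorization theorem [14], which does not require distinct zeros. Let ${\cal A}>0$ and ${\cal B}$ be real symmetric, let ${\cal N}$ be real antisymmetric, and let $Q(i\omega)>0$ for all real $\omega$. Then eq. (A1) holds for a unique real $Z$ with spectrum in the open right half-plane, and $Z$ depends continuously on the coefficients.

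### 2. Relation of $a$, $K$ and $W$ to the physical parameters

Write $M_u=U\hat m_uY^\dagger$, so that $K=UV$ and $W=YV^R$. Define $\xi_i^2=\sum_jm_j^2|V_{ij}|^2$, and recall that $t\le m_b/m_t$.

Weyl's inequality applied to eq. (12) gives $|a_k-m_k|\le tm_b<48$ MeV. The min-max principle gives
$$
a_u\le m_u+t\xi_u<1.51~{\rm MeV},\qquad a_c\le m_c+t\sqrt{\xi_u^2+\xi_c^2}<622.2~{\rm MeV}. \tag{A3}
$$
It also gives the analogous inequalities with $a\leftrightarrow m$ and $\xi\to\xi'$.

Eliminating $aY$ between $M_uY=U\hat m_u$ and $M_u^\dagger U=Y\hat m_u$, we find
$$
(m_i^2-a_k^2)\,U_{ki}=it\left[m_i(M_dY)_{ki}-a_k(M_d^\dagger U)_{ki}\right].
$$
Therefore
$$
|U_{ki}|\le t\,\frac{m_i\xi_k'+a_k\xi_i}{|a_k^2-m_i^2|} . \tag{A4}
$$

We use this below the diagonal, with $\xi_k'\le m_b$. The elements above the diagonal follow from the unitarity relations
$$
|U_{uc}|^2+|U_{ut}|^2=|U_{cu}|^2+|U_{tu}|^2,\qquad |U_{ut}|^2+|U_{ct}|^2=|U_{tu}|^2+|U_{tc}|^2,
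$$
and $|U_{ut}|\le|U_{tu}|+|U_{cu}U_{tc}|$. The result is
$$
|U_{uc}|,|U_{cu}|<6.7\times10^{-4},\quad |U_{ct}|,|U_{tc}|<1.5\times10^{-5},\quad |U_{ut}|,|U_{tu}|<1.7\times10^{-6}. \tag{A5}
$$

After rephasing, $K$ differs from $V$ by at most $0.77\%$ in $K_{ub}$, by $0.3\%$ in $K_{us}$ and $K_{cd}$, and by $0.06\%$ in the other elements. This shifts $J_K$ by less than $1.3\%$ and $D$ by less than $0.82\%$, which gives the limits used in eq. (20).

Finally, $m_tY_{kt}=a_kU_{kt}-it(M_d^\dagger U)_{kt}$ shows that the vector $(Y_{ut},Y_{ct})$ has norm below $2.9\times10^{-4}$. This bounds the difference between $|\rho_j|$ and $|V^R_{tj}|$.

### 3. Matching the measured values

Let
$$
P=(a_u,\,a_c,\,a_t,\,|K_{us}|,\,|K_{ub}|,\,|K_{cb}|,\,|K_{td}|)
$$
range over the box centered on the physical values $P_0$, with half-widths
$$
(0.3~{\rm MeV},\ 3~{\rm MeV},\ 50~{\rm MeV},\ 8\times10^{-4},\ 4\times10^{-5},\ 3\times10^{-5},\ 10^{-5}).
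$$
Together with $J_K>0$, each point defines a unitary $K$ whose phase is within a degree of $\gamma$. Eq. (32) holds throughout the box.

Section IV B therefore gives a model that depends continuously on $P$, has the correct down masses, and has $t<m_b/a_t$. Let $F(P)$ denote its physical up masses and the same four moduli of its CKM matrix.

Eq. (A4) is symmetric between the two sets of parameters, so the estimates of appendix 2 apply with their roles exchanged. Over the box the bounds (A5) grow by less than 10%. The components of $|F(P)-P|$ are then smaller than
$$
(0.29~{\rm MeV},\ 2.3~{\rm MeV},\ 48~{\rm MeV},\ 7.4\times10^{-4},\ 3.3\times10^{-5},\ 2\times10^{-5},\ 6\times10^{-6}),
$$
and the sign of $J$ is unchanged.

The continuous map $P\mapsto P_0+P-F(P)$ thus sends the box into itself. By Brouwer's theorem it has a fixed point, at which $F(P)=P_0$.

### 4. The boundary in the $h_s$–$\sigma_s$ plane

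Set $m_d=a_u=a_c=0$. Then $M_d$ has rank two, and its real $u$ and $c$ rows span its row space. This space contains the imaginary part of the $t$ row, which points along the right-handed top direction. Hence $\rho_d=0$.

The $t$ row is not real up to a phase, because $J_K\neq0$. As its phase varies, its imaginary part takes every real direction in the row space. The allowed unit vectors $(\rho_s,\rho_b)$ are therefore exactly those with
$$
T\equiv{\rm Im}\left[\Omega\,(M_d)_{ct}\,(M_d)_{ut}^*\right]=0,\qquad (M_d)_{kt}=\sum_jK_{kj}m_j\rho_j^* . \tag{A6}
$$

The Hermitian form $T$ has diagonal elements $\pm m_s^2m_b^2J_K$ and determinant $-(m_sm_bD/2)^2$. Consider the unit sphere with coordinates
$$
\left(2\,{\rm Re}\,\rho_b\rho_s^*,\ \ 2\,{\rm Im}\,\rho_b\rho_s^*,\ \ |\rho_b|^2-|\rho_s|^2\right).
$$
On this sphere $T=0$ is a great circle whose unit normal has third component $\pm g_0$. Its projection on the first two coordinates is a centered ellipse with semi-axes $1$ and $g_0$.

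In this limit $\Lambda_{sb}\Lambda_{bs}^*=a_t^2K_{ts}^*K_{tb}\,\rho_b\rho_s^*$, and eq. (30) follows.

## References

[1] CKMfitter tree-level values, as quoted in Q. M. U. Salam, arXiv:2610.15911.

[2] S. Bergmann and G. Perez, hep-ph/0103299.

[3] D. Chang, Nucl. Phys. B 214, 435 (1983); G. Ecker and W. Grimus, Nucl. Phys. B 258, 328 (1985).

[4] J.-M. Frère et al., Phys. Rev. D 46, 337 (1992).

[5] J. Charles et al., arXiv:2006.04824.

[6] W. Dekens and D. Boer, arXiv:1409.4052.

[7] P. Ball, J.-M. Frère and J. Matias, Nucl. Phys. B 572, 3 (2000), hep-ph/9910211.

[8] Y. Zhang, H. An, X. Ji and R. N. Mohapatra, arXiv:0712.4218; G. Senjanović and V. Tello, arXiv:1502.05704.

[9] Y.-L. Wu and Y.-F. Zhou, arXiv:0709.0042.

[10] S. Bertolini, A. Maiezza and F. Nesti, arXiv:1403.7112.

[11] M. Blanke, A. J. Buras, K. Gemmler and T. Heidsieck, arXiv:1111.5014.

[12] G. Barenboim, M. Gorbahn, U. Nierste and M. Raidal, hep-ph/0107121; G. C. Branco and L. Lavoura, Phys. Lett. B 165, 327 (1985).

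[13] J. Moser and A. P. Veselov, Commun. Math. Phys. 139, 217 (1991).

[14] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials* (Academic Press, 1982); P. Lancaster and L. Rodman, *Algebraic Riccati Equations* (Oxford, 1995).

[15] J. Kiers, K. Kiers, A. Szynkman and T. Tarutina, arXiv:2212.14837.

[16] G.-y. Huang and S. Zhou, arXiv:2009.04851.

**Tab. 1: Input values.** The masses are taken at $M_Z$, and the CKM phase is identified with $\gamma$.

| Parameter | Value | ref. |
|---|---|---|
| $m_u,\ m_c,\ m_t$ | 1.23 MeV, 620 MeV, 168.26 GeV | [16] |
| $m_d,\ m_s,\ m_b$ | 2.67 MeV, 53.16 MeV, 2839 MeV | [16] |
| $\lvert V_{us}\rvert$ | 0.22498 | [1] |
| $\lvert V_{cb}\rvert$ | $(41.22\pm0.44)\times10^{-3}$ | [1] |
| $\lvert V_{ub}\rvert$ | $(3.86\pm0.14)\times10^{-3}$ | [1] |
| $\gamma$ | $65.9^\circ$ | [1] |
| $\lvert V_{cd}\rvert,\ \lvert V_{cs}\rvert$ | 0.2249, 0.9735 | derived |
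| $\lvert V_{td}\rvert,\ \lvert V_{ts}\rvert,\ \lvert V_{tb}\rvert$ | 0.008465, 0.04053, 0.99914 | derived |
| $J$ | $3.181\times10^{-5}$ | derived |
| $\xi_u,\ \xi_c$ | 16.43 MeV, 127.96 MeV | derived |
| $\lvert\Omega\rvert,\ D$ (for $K=V$) | 1636 MeV², 13.85 MeV² | derived |
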